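# An inverse theorem for density estimation on an unknown submanifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an $n$-sample from an arbitrary probability measure $P$ on $\mathbb R^D$. Let $0<d<D$ and $0<\gamma\le2$. Suppose that a kernel or nearest neighbour density estimator, normalised for dimension $d$, converges to a positive limit at the rate $n^{-\gamma/(2\gamma+d)}$ at every point of a set $S$, with no uniformity in the point. We prove that, outside a part of $S$ of arbitrarily small probability, $P$ coincides on $S$ with a density of smoothness $\gamma$ on a compact $d$-dimensional submanifold of class $C^{1,\gamma/2}$. Both exponents are sharp, and they suffice for the rate. At the classical rate $n^{-2/(4+d)}$ the submanifold is $C^2$, and so has positive reach. In measure-theoretic terms, this is Preiss's theorem with a rate: if density ratios converge almost everywhere with error $O(r^\gamma)$, the measure is $C^{1,\gamma/2}$-rectifiable, and it is $C^2$-rectifiable when $\gamma=2$.

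## 1 Introduction

### 1.1 Motivation

Let $X_1,\dots,X_n$ be independent with law $P$ on $\mathbb R^D$. A Lebesgue density of smoothness $\gamma$ can only be estimated at the rate $n^{-\gamma/(2\gamma+D)}$. The usual remedy for large $D$ is the manifold hypothesis, under which $P$ has a density $f$ on a sufficiently regular $d$-dimensional submanifold $M$. The estimator

$$\widehat f_n(x)=\frac1{nh^d}\sum_{i=1}^nK\Big(\frac{X_i-x}{h}\Big),\qquad h=n^{-1/(2\gamma+d)},\tag{1}$$

then converges at the rate $n^{-\gamma/(2\gamma+d)}$, although it uses nothing about $M$ except its dimension.

This was shown by Ozakin and Gray (2009) for $\gamma=2$, and by Berenfeld and Hoffmann (2021) in a minimax framework under a reach condition. Later work covers general kernels (Wu and Wu, 2020; Bae and Polonik, 2026), Wasserstein loss (Divol, 2022), the fluctuations of (1) under arbitrary laws (Kim et al., 2019), and rectifiable supports (Boricaud and Buet, 2025; Kendrick, 2025).

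These results all lead from geometry to rates. Berenfeld and Hoffmann ask how much geometry is really needed, and show that their minimax risk does not tend to zero without a reach condition. That statement concerns the worst case over a class. It leaves open whether (1) works equally well on many other distributions, for instance on rough supports carrying densities that compensate for the roughness. We therefore reverse the question, in the spirit of the maxisets of Kerkyacharian and Picard (2002): *if the estimator converges at the $d$-dimensional rate, what must $P$ look like?*

The smooth case shows why the answer is not obvious. For the Gaussian kernel,

$$\mathbb E\widehat f_n=f+\frac{h^2}2\Delta_Mf+\frac{h^2}8\big(2|\mathrm{II}|^2-|\operatorname{tr}\mathrm{II}|^2\big)f+o(h^2),$$

where $\mathrm{II}$ is the second fundamental form; compare Karp and Pinsky (1989). The curvature term has no sign in general, it vanishes on every round 2-sphere, and the density can cancel it. A small bias at a point does not bound the curvature there.

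### 1.2 Main results

Theorem 3.2 shows that the manifold hypothesis is nevertheless necessary. If (1) converges to a positive limit at the rate $n^{-\gamma/(2\gamma+d)}$ on a set $S$, then on all but an arbitrarily small part of $S$, $P$ is a density of smoothness $\gamma$ on a compact $C^{1,\gamma/2}$ submanifold. Nothing else is assumed about $P$. The range $0<\gamma\le2$ is the usual one for nonnegative kernels, and at its endpoint we obtain a submanifold of positive reach. Theorems 3.1 and 3.3, which are elementary, show that these exponents are sufficient and cannot be raised.

The closest earlier results belong to geometric measure theory.

- Marstrand (1964) and Preiss (1987) treat convergence without a rate: if $\mu(B(x,r))/r^d$ has a positive finite limit almost everywhere, then $d$ is an integer and $\mu$ is rectifiable. This is our starting point. Tolsa and Toro (2015) give a square function version.
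- David, Kenig and Toro (2001) and Preiss, Tolsa and Toro (2009) assume a Hölder rate locally uniformly on the whole support. They obtain $C^{1,\beta}$ regularity off a closed null set, for some $\beta>0$. Tejeda (2025) gives an anisotropic extension.
- Ghinassi (2020) and Del Nin and Idu (2022) deduce $C^{1,\alpha}$-rectifiability from a rate of approximation by planes. Here that rate has to be proved.

To our knowledge, no regularity beyond $C^1$ had been deduced from a rate that holds only almost everywhere. The endpoint is an analogue for densities of the second order rectifiability theorem of Menne (2013) for varifolds.

The proof has three parts.

1. The sets on which the rate is uniform have holes, whose mass is $o(r^d)$ with no rate. This can far exceed the signal $r^{d+\gamma}$. We carry the information across the holes with an observability estimate for the heat equation, and obtain a nonlinear blow-up equation.
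2. We prove a Liouville theorem for this equation, which settles $\gamma<2$.
3. For $\gamma=2$ the equation has curved solutions. We bound their curvature by a divergence, and exploit this through a stopping time argument.

### 1.3 Organisation of the paper

Section 2 introduces the model and the estimators. Section 3.1 states the results, and Section 3.2 reduces them to a decay estimate. Section 3.3 gives the blow-up equation, and Sections 3.4 and 3.5 treat $\gamma<2$ and $\gamma=2$. The proofs are in Appendix A.

## 2 Rectifiable and manifold-supported distributions

### 2.1 Some material from geometric measure theory

We write $B(x,r)$ for open balls and $B_r=B(0,r)$, in $\mathbb R^D$ or $\mathbb R^d$ according to context. Lebesgue measure is $|\cdot|$, normalised Hausdorff measure is $\mathcal H^d$, and $\zeta_d=\pi^{d/2}/\Gamma(1+d/2)$.

**Theorem 2.1** (Marstrand, 1964; Preiss, 1987). *Let $\mu$ be a finite Borel measure on $\mathbb R^D$, let $d>0$, and let $\mu(S)>0$. Suppose that $f(x)=\lim_{r\to0}\mu(B(x,r))/(\zeta_dr^d)$ exists in $(0,\infty)$ for all $x\in S$. Then $d$ is an integer, and $\mu$-almost all of $S$ is covered by countably many $d$-dimensional $C^1$ submanifolds $\Gamma$, with $\mu|_{S\cap\Gamma}=f\,\mathcal H^d|_{S\cap\Gamma}$.*

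### 2.2 Hölder spaces, reach and the manifold model

For $0<s\le2$, let $\mathcal C^s$ be the space of bounded continuous functions $h$ such that
$$|h(z+e)+h(z-e)-2h(z)|\le C|e|^s\quad\text{for all }z,e.$$
This is the usual Hölder space for noninteger $s$, the Zygmund class for $s=1$, and $C^{1,1}$ for $s=2$.

**Definition 2.2.** Let $1\le d<D$ be an integer and $0<\gamma\le2$. The model $\Sigma^d_\gamma$ consists of the probability measures $Q=f\,\mathcal H^d|_M$ such that:

(i) $M$ is a compact $d$-dimensional submanifold without boundary, not necessarily connected, which is locally the graph of a $C^{1,\gamma/2}$ map;

(ii) $f$ belongs to $\mathcal C^\gamma(\mathbb R^D)$ and is positive on $M$.

For $\gamma=2$ we further require $M$ and $f$ to be of class $C^2$.

We measure regularity through graphs, as in Aamari and Levrard (2019), whereas Berenfeld and Hoffmann use exponential maps. The *reach* of $M$ is the supremum of the $r$ such that every point within distance $r$ of $M$ has a unique nearest point in $M$. Compact $C^2$ submanifolds have positive reach (Federer, 1959).

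### 2.3 The estimators

From now on $d\in(0,D)$ is a real number.

**Assumption 2.3.** The kernel is $K(z)=\phi(|z|^2)$, where:

(i) $\phi\ge0$ is bounded and nonincreasing, $\frac d2\zeta_d\int_0^\infty\phi(s)s^{d/2-1}ds=1$, and $\int_0^\infty\phi(s)s^{d/2}ds<\infty$;

(ii) $e^{-s/2}=\int\phi(s/\tau)\,\nu(d\tau)$ for all $s>0$, for some signed measure $\nu$ on $(0,\infty)$ with $\int(\tau^{d/2}+\tau^{d/2+1})\,d|\nu|<\infty$.

**Lemma 2.4.** *After normalisation, the following kernels satisfy Assumption 2.3:*

- *the Gaussian kernel;*
- *the kernels $(1-|z|^2)^a\mathbf 1_{|z|<1}$ with $a\ge0$, which include the uniform and Epanechnikov kernels;*
- *the kernel $\exp(-1/(1-|z|^2))\mathbf 1_{|z|<1}$ of Berenfeld and Hoffmann.*

We also consider the nearest neighbour estimator

$$\widehat f_n(x)=\frac{k_n}{n\zeta_dR_n(x)^d},\qquad k_n=\lceil n^{2\gamma/(2\gamma+d)}\rceil,\tag{2}$$

where $R_n(x)$ is the distance from $x$ to its $k_n$-th nearest observation.

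## 3 Density estimation at almost every point

### 3.1 Main results

Throughout, $0<\gamma\le2$ and $K$ satisfies Assumption 2.3.

**Theorem 3.1** (Upper bound). *If $P=f\,\mathcal H^d|_M\in\Sigma^d_\gamma$, the estimator (1) satisfies*
$$\sup_{x\in M}\mathbb E\big[|\widehat f_n(x)-f(x)|^2\big]^{1/2}=O\big(n^{-\gamma/(2\gamma+d)}\big).$$

**Theorem 3.2** (Inverse theorem). *Let $P$ be any Borel probability measure on $\mathbb R^D$, and let $\widehat f_n$ be given by (1) or (2). Let $S$ be a Borel set with $P(S)>0$. Suppose that for each $x\in S$ there is $f(x)\in(0,\infty)$ such that*
$$\widehat f_n(x)=f(x)+O_{\mathbb P}\big(n^{-\gamma/(2\gamma+d)}\big).\tag{3}$$
*Then $d$ is an integer, and the following hold.*

*(i) For every $\varepsilon>0$ there are $Q\in\Sigma^d_\gamma$ and a compact set $E_*\subset S$ such that*
$$P|_{E_*}=Q|_{E_*}\qquad\text{and}\qquad P(S\setminus E_*)<\varepsilon.$$
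*The density of $Q$ equals $f$ on $E_*$. If $\gamma=2$, the support of $Q$ has positive reach.*

*(ii) Through $P$-almost every $x\in S$ there passes a $d$-plane $T_x$ such that*
$$\int_{B(x,r)}\operatorname{dist}(z,T_x)^2\,P(dz)=O(r^{d+2+\gamma}).$$

**Theorem 3.3** (Sharpness). *For every integer $1\le d<D$ there are $P=f\,\mathcal H^d|_M\in\Sigma^d_\gamma$ and sets $S_1,S_2$ of positive probability such that:*

*(i) $P(S_1\cap M')=0$ for every $d$-dimensional submanifold $M'$ of Hölder smoothness greater than $1+\gamma/2$;*

*(ii) $P(S_2\cap\{f=\tilde f\})=0$ for every function $\tilde f$ of Hölder smoothness greater than $\gamma$.*

With the uniform kernel, Theorem 3.2 gives a deterministic statement.

**Corollary 3.4** (Preiss's theorem with a rate). *Let $\mu$ be a finite Borel measure such that, for $\mu$-almost every $x$,*
$$\mu(B(x,r))=\theta(x)\,r^d\big(1+O_x(r^\gamma)\big),\qquad0<\theta(x)<\infty.$$
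*Then $\mu$ is carried by countably many $d$-dimensional submanifolds of class $C^{1,\gamma/2}$, and of class $C^2$ if $\gamma=2$.*

Some remarks: **1)** The set $S\setminus E_*$ cannot be dispensed with. Two crossing spheres satisfy (3) almost everywhere, and so does a sequence of disjoint spheres shrinking to a point. **2)** Statement (ii) controls the whole of $P$ near $x$, including its mass outside $S$. **3)** Since $S$ need not have full probability, the theorem applies to each stratum of a distribution of mixed dimension. **4)** The theorem concerns the estimators (1) and (2). Some such restriction is needed, since a constant estimator is exact wherever the density takes that value. **5)** We do not treat kernels of higher order or data-driven bandwidths. Nor do we address the minimax question that Berenfeld and Hoffmann leave open for densities smoother than their support.

### 3.2 Reduction to a decay estimate

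Let $\mu$ be $P$, or a positive multiple of it. Following Preiss, we work with the Gaussian transform
$$F(y,t)=(2\pi t)^{-d/2}\int e^{-|y-z|^2/2t}\,\mu(dz).$$

**Lemma 3.5.** *Let $\mu=P$ and suppose that (3) holds at $x$. Then $|F(x,t)-f(x)|\le C_xt^{\gamma/2}$ for all $t>0$, and $\mu(B(x,r))\sim f(x)\zeta_dr^d$.*

By Theorem 2.1, $d$ is an integer. By Lusin's theorem, almost all of $S$ is a countable union of compact sets $E$, which we call *pieces*, with the following properties. The set $E$ lies in a $C^1$ submanifold $\Gamma$, the function $f$ is continuous on $E$, $\mu|_E=f\,\mathcal H^d|_E$, and
$$|F(y,t)-f(y)|\le Ct^{\gamma/2}\qquad(y\in E,\ t>0).\tag{4}$$

We call a compact set $E_0\subset E$ *uniform* if
$$\sup_{x\in E_0}\big(\mu+\mathcal H^d|_\Gamma\big)\big(B(x,r)\setminus E\big)=o(r^d).\tag{5}$$
By the differentiation theorem for measures and Egorov's theorem, countably many uniform sets cover almost all of $E$.

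Take orthonormal coordinates $z=(v,w)\in\mathbb R^d\times\mathbb R^{D-d}$ in which $\Gamma$ is locally the graph of a $C^1$ map $g$. Write $\pi z=v$ and $A=\pi E$, and regard $f$ also as a function on $A$. The *excess* is

$$\mathcal E(x,r)=\min_{p,\ell\text{ affine}}\Big\{\frac1{r^{d+2}}\int_{B(x,r)}|w-p(v)|^2d\mu+\frac1{r^d}\int_{E\cap B(x,r)}|f-\ell(v)|\,d\mu\Big\}.$$

The height is squared and the density is not, which accounts for the exponents $\gamma/2$ and $\gamma$. Clearly $\mathcal E(x,r)\le(r'/r)^{d+2}\mathcal E(x,r')$ for $r\le r'$. On a uniform set, $\mathcal E(x,r)\to0$ uniformly as $r\to0$. Moreover, for small $r$, every affine function $q$ satisfies
$$\sup_{B(\pi x,r)}|q|\le Cr^{-d}\int_{E\cap B(x,r)}|q(v)|\,d\mu.\tag{6}$$

**Lemma 3.6.** *At a point $x$ of a uniform set, the property $\mathcal E(x,r)=O(r^\gamma)$ does not depend on the choice of coordinates.*

**Proposition 3.7.** *For $\mu$-almost every point $x$ of a piece, $\mathcal E(x,r)=O(r^\gamma)$.*

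Theorem 3.2 follows from Proposition 3.7 by a Whitney extension, carried out in Appendix A.2. The rest of this section gives the ingredients of the proof of the proposition.

### 3.3 The blow-up equation

Let $q_t(v)=(2\pi t)^{-d/2}e^{-|v|^2/2t}$ on $\mathbb R^d$, and let $H_th=q_t*h$.

**Definition 3.8.** Let $1<\sigma\le2$. A *$\sigma$-solution* with constant $C_0$ consists of a map $u\in H^1_{\rm loc}(\mathbb R^d;\mathbb R^{D-d})$, a function $\varphi\in L^1_{\rm loc}(\mathbb R^d)$ and a nonnegative measure $\lambda$ on $\{w\ne0\}$, with two properties. First,
$$\int_{B_R}\big(|u|^2+R^2|\nabla u|^2+R^2|\varphi|\big)dv+\int_{B_R}|w|^2d\lambda\le C_0R^{d+2+\sigma}\qquad(R\ge1).$$
Second, for almost every $v$ and all $t>0$,
$$\varphi(v)+\frac1{2t}\int q_t(v-v')|u(v)-u(v')|^2dv'=H_t\Big(\varphi+\frac12|\nabla u|^2\Big)(v)+L_t(v),\tag{7}$$
where $L_t(v)=\int q_t(v-v')e^{-|w'|^2/2t}\,d\lambda(v',w')$.

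Equation (7) says that the bias vanishes at order $\varepsilon^2$ for the density $1+\varepsilon^2\varphi$ on the graph of $\varepsilon u$, in the presence of additional mass $\varepsilon^2\lambda$ off the graph. If $u$ and $\varphi$ are affine, (7) forces $\lambda=0$.

Fix a uniform set $E_0$ and a point $x_0\in E_0$. We normalise so that $x_0=0$, $\nabla g(0)=0$ and $f(0)=1$. Only a neighbourhood of $x_0$ matters, so we may assume that $E$ lies in the graph of $g$, that $|\nabla g|\le1/10$ and $1/2\le f\le2$, and that (6) holds for $r\le r_0$.

**Proposition 3.9.** *Let $\sigma\in(1,2]$ with $\sigma\ge\gamma$. Let $x_k\in E_0$, $r_k>0$ and $\varepsilon_k>0$ all tend to $0$, with*
$$r_k^\gamma=o(\varepsilon_k^2),\qquad\mathcal E(x_k,r)\le\varepsilon_k^2(r/r_k)^\sigma\quad(r_k\le r\le r_0).$$
*Let $p_k,\ell_k$ attain $\mathcal E(x_k,r_k)$. On $A_k=(A-\pi x_k)/r_k$, define*
$$u_k(v)=\frac{(g-p_k)(\pi x_k+r_kv)}{r_k\varepsilon_k},\qquad\varphi_k(v)=\frac{(f-\ell_k)(\pi x_k+r_kv)}{\varepsilon_k^2},$$
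*and extend both by zero.*

*Then, along a subsequence, $u_k\to u$ in $L^2_{\rm loc}$ and $\varphi_k\to\varphi$ in $L^1_{\rm loc}$, for some $\sigma$-solution $(u,\varphi,\lambda)$ whose constant $C_0$ does not depend on the sequences. If $u$ and $\varphi$ are affine, then $\mathcal E(x_k,r_k)=o(\varepsilon_k^2)$ along that subsequence.*

The main step of the proof adapts the strategy of Lebeau and Robbiano (1995), in the form for measurable sets due to Apraiz et al. (2014).

### 3.4 The case $\gamma<2$

**Proposition 3.10** (Liouville theorem). *If $(u,\varphi,\lambda)$ is a $\sigma$-solution with $\sigma<2$, then $u$ and $\varphi$ are affine.*

Proposition 3.7 follows for $\gamma<2$ by the scaling argument of Simon (1997). Suppose that $r^{-\gamma}\mathcal E(x_0,r)$ is unbounded. Choose $r_k\to0$ such that
$$r_k^{-\gamma}\mathcal E(x_0,r_k)\ge\tfrac12\sup_{r_k\le r\le r_0}r^{-\gamma}\mathcal E(x_0,r)\to\infty.$$
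Proposition 3.9 applies with $x_k=x_0$, $\varepsilon_k^2=2\mathcal E(x_0,r_k)$ and any $\sigma\in(\gamma\vee1,2)$. The limit is affine, so $\mathcal E(x_0,r_k)=o(\varepsilon_k^2)$, a contradiction.

### 3.5 The case $\gamma=2$

The Liouville theorem fails for $\sigma=2$: every quadratic $u$ solves (7) with a suitable quadratic $\varphi$. We use instead the leading term of the scalar curvature of the graph, which is a divergence:
$$\mathcal R(u)=|\Delta u|^2-|\nabla^2u|^2=\sum_{i,j}\partial_i\partial_j(\partial_iu\cdot\partial_ju)-\Delta|\nabla u|^2.\tag{8}$$

**Proposition 3.11.** *If $(u,\varphi,\lambda)$ is a $2$-solution, then $u\in H^2_{\rm loc}$, $\Delta\varphi$ is a measure, and*
$$\Theta:=\mathcal R(u)-4\Delta\varphi\ \ge\ |\nabla^2u|^2.\tag{9}$$
*The set $\mathcal S$ of pairs $(u,\varphi)$ arising from $2$-solutions with constant $C_0$ is precompact in $H^1_{\rm loc}\times W^{1,1}_{\rm loc}$.*

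In Appendix A.5 we stop at the first scale where $\mathcal E/r^2$ is large, glue the blow-ups found at these scales, and integrate (9). Since its left side is a divergence, the curvature is small on average, and this contradicts the stopping rule.

## A Appendix

### A.1 Proofs of Lemma 2.4 and Theorems 3.1 and 3.3

*Proof of Lemma 2.4.* Only (ii) needs proof, and it is trivial for the Gaussian. For $(1-s)^a\mathbf 1_{s<1}$, take $\nu(d\tau)$ proportional to $\tau^ae^{-\tau/2}d\tau$.

For the last kernel, let $\operatorname{Re}z>0$. The Mellin transform is $\hat\phi(z)=\int_0^1s^{z-1}e^{-1/(1-s)}ds=e^{-1}y(1)$, where
$$y(\xi)=\int_0^\infty e^{-\xi\tau}\tau^{z-1}(1+\tau)^{-z-1}d\tau,\qquad(e^{-\xi}y')'=ze^{-\xi}y/\xi,\qquad y(0)=1/z.$$
Put $I(\chi)=\int_\xi^\infty e^{-\eta}(|\chi'|^2+|z||\chi|^2/\eta)\,d\eta$. Testing the equation on $[\xi,\infty)$ against $\bar y$ gives $I(y)\le\sqrt2e^{-\xi}|y'y|(\xi)$, so $y(\xi)\ne0$.

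Now test against the function $\chi$ that falls linearly from $1$ to $0$ over a length $\sqrt{\xi/|z|}$. This gives $e^{-2\xi}|y'(\xi)|^2\le I(y)I(\chi)$, with $I(\chi)\le2e^{-\xi}\sqrt{|z|/\xi}$. Hence $|y'/y|\le3\sqrt{|z|/\xi}$, and $|y(1)|\ge|z|^{-1}e^{-6\sqrt{|z|}}$.

Thus $2^z\Gamma(z)/\hat\phi(z)$ is holomorphic on $\operatorname{Re}z>0$ and decays exponentially in vertical strips. By Mellin inversion it equals $\int\tau^z\nu(d\tau)$, where $|\nu|$ has finite moments of all positive orders. The two sides of (ii) are continuous and have the same Mellin transform, so they agree. ∎

Write $f_h(x)=h^{-d}\int K((z-x)/h)\,P(dz)$. For the estimator (1),
$$\mathbb E\widehat f_n(x)=f_h(x),\qquad\operatorname{Var}\widehat f_n(x)\le\|K\|_\infty h^{2\gamma}f_h(x).\tag{10}$$

*Proof of Theorem 3.1.* Near $x$, write $M$ as the graph of $g$ over its tangent plane. Then $|g(v)|\le C|v|^{1+\gamma/2}$, the Jacobian is $1+O(|v|^\gamma)$, and $f(v,g(v))=f(v,0)+O(|v|^\gamma)$. The projection of $M\cap B(x,r)$ lies between the balls of radii $r(1-Cr^\gamma)$ and $r$. By symmetry, the mean of $f(\cdot,0)$ on $B_r$ is $f(x)+O(r^\gamma)$.

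Hence $P(B(x,r))=\zeta_df(x)r^d+O(r^{d+\gamma})$, uniformly in $x\in M$ and $r>0$. Since $K$ is a positive mixture of indicators of balls, $f_h=f+O(h^\gamma)$. We conclude by (10). ∎

*Proof of Theorem 3.3.* For $0<\rho\le2$, let $W_\rho(v)=\sum_jj^{-2}n_j^{-\rho}\cos(n_jv_1)$ with $n_j=2^{j!}$. Then $W_\rho\in\mathcal C^\rho$ and $W_2\in C^2$.

Suppose that $W_\rho$ agrees on a set of positive measure with a function of Hölder smoothness $s\in(\rho,3)$. Consider the ball of radius $1/n_j$ around a density point of that set. On this ball, that function and the terms of index less than $j$ are quadratic polynomials up to $O(n_j^{-s}+n_{j-1}^3n_j^{-3})$. The terms of index greater than $j$ are $O(n_{j+1}^{-\rho})$. All these errors are $o(j^{-2}n_j^{-\rho})$. So translates of $\cos v_1$ would be arbitrarily close to quadratic polynomials on half of the unit ball, which is impossible by compactness.

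Take $M$ to contain a part $S_1$ of the graph of $W_{1+\gamma/2}$, and a flat disc $S_2$ on which $f$ is proportional to $C+W_\gamma$. Appendix A.2 shows how to close up such graphs. A submanifold $M'$ is tangent to $M$ at almost every common point, and so is locally a graph there. Both claims follow. ∎

### A.2 Proofs of Section 3.2

*Proof of Lemma 3.5.* Consider first (1), with $h_n=n^{-1/(2\gamma+d)}$. By (3), (10) and Chebyshev's inequality,
$$|f_{h_n}(x)-f(x)|\le Ch_n^\gamma\big(1+f_{h_n}(x)^{1/2}\big),$$
so $f_{h_n}(x)=f(x)+O(h_n^\gamma)$. The function $h^df_h(x)$ is bounded and nondecreasing in $h$, and $h_n/h_{n+1}=1+O(1/n)$. Therefore
$$|f_h(x)-f(x)|\le Ch^\gamma\quad\text{for all }h>0.\tag{11}$$

For (2), define $r_n^\pm$ by $n\zeta_df(x)(r_n^\pm)^d=k_n\pm C\sqrt{k_n}$. For $C$ large, $r_n^-<R_n(x)<r_n^+$ with probability at least $3/4$. Chebyshev's inequality for the binomial counts gives
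$$nP(B(x,r_n^+))\ge k_n-C'\sqrt{k_n},\qquad nP(B(x,r_n^-))\le k_n+C'\sqrt{k_n}.$$
Consecutive radii have ratio $1+O(1/k_n)$, and $k_n^{-1/2}\asymp(r_n^\pm)^\gamma$. By monotonicity, (11) holds for the uniform kernel.

Assumption 2.3 (ii) gives
$$F(x,t)=(2\pi)^{-d/2}\int\tau^{d/2}f_{\sqrt{\tau t}}(x)\,\nu(d\tau),\qquad(2\pi)^{-d/2}\int\tau^{d/2}d\nu=1.$$
The first claim now follows from (11). The second is Karamata's Tauberian theorem (Feller, 1971, XIII.5), applied to the law of $|X_1-x|^2$. ∎

*Proof of Lemma 3.6.* Suppose the property holds in a first system of coordinates, with minimisers $p_r,\ell_r$. By (6), the graphs $T_r$ of $p_r$ converge to the tangent plane at $x$. So they have bounded slope in both systems, and vertical distances to $T_r$ are comparable to Euclidean distances.

Comparing dyadic scales with (6) gives $|\nabla\ell_r|\le C\sum_{R\ge r}R^{\gamma-1}\le Cr^{\gamma/2-1}$, the sum being over dyadic $R\le1$. In the expression $\ell_r(\pi z)$, replace $z$ by the point of $T_r$ with the same horizontal coordinate in the second system. The result is an affine function of that coordinate. The error is at most $Cr^{\gamma/2-1}\operatorname{dist}(z,T_r)$, whose $\mu$-mean on $B(x,r)$ is $O(r^\gamma)$. ∎

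*Proof of Theorem 3.2, given Proposition 3.7.* Almost all of $S$ is covered by countably many uniform sets $E'$, on each of which $\mathcal E(x,r)\le Cr^\gamma$ in fixed coordinates and with a fixed constant. By (6), the minimisers satisfy
$$|p_{x,r}-p_{x',r'}|\le Cr^{1+\gamma/2},\qquad|\ell_{x,r}-\ell_{x',r'}|\le Cr^\gamma\quad\text{on }B(\pi x,r),\tag{12}$$
whenever $x,x'\in E'$, $|x-x'|=O(r)$, $r/2\le r'\le r$ and $r$ is small. As $r\to0$, the map $p_{x,r}$ converges to the tangent map of $g$ at $\pi x$, and $\ell_{x,r}(\pi x)\to f(x)$. Summing (12) over dyadic scales proves (ii).

We claim that $g$ and $f$ extend from $\pi E'$ to functions in $\mathcal C^s$, with $s=1+\gamma/2$ and $s=\gamma$ respectively.

For $s=2$, (12) gives the hypotheses of Whitney's $C^{1,1}$ extension theorem (Stein, 1970, VI.2.3). Moreover, a $C^{1,1}$ function agrees with a $C^2$ function outside a set of arbitrarily small measure (Federer, 1969, 3.1.15).

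For $s<2$, glue the affine maps at each small dyadic scale $r\le r_1$ by a partition of unity. This gives a function $h_r$ on the $r$-neighbourhood of $\pi E'$. Let $\chi_r$ be a cutoff at scale $r$, equal to $1$ on $\pi E'$ and supported in its $r/2$-neighbourhood. The extension is
$$\chi_{r_1}h_{r_1}+\sum_r\chi_r(h_{r/2}-h_r).$$
Its general term is $O(r^s)$ with Hessian $O(r^{s-2})$, so it belongs to $\mathcal C^s$.

By Vitali's covering theorem, after discarding probability less than $\varepsilon$ we are left with a compact set $E_*$ of the following form. It lies in finitely many graphs of such extensions $g$, over open balls $O$, and these graphs have disjoint closures. We may assume $P(E_*)<1$.

For each graph, take a smooth $d$-sphere very close to $O\times\{0\}$, with a flat face containing the projection of the corresponding part of $E_*$. Map it by $(v,w)\mapsto(v,w+g(v))$. The images are disjoint, and we let $M$ be their union.

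Finally, cut off the extensions of $f$ close to $E_*$, so that their sum is nonnegative and has integral less than $1$ on $M$. Add a suitable multiple of a nonnegative smooth function that vanishes on $M$ exactly at $E_*$. This defines the density of $Q$ and proves (i). ∎

### A.3 Proofs of Section 3.3

We use the Remez inequality of Brudnyi and Ganzburg (1973). If $B\subset\mathbb R^d$ is a ball, $A'\subset B$ is measurable and $T$ is a real polynomial of degree at most $j$, then
$$\sup_B|T|\le(4d|B|/|A'|)^j\sup_{A'}|T|.$$
It gives a standard propagation of smallness estimate.

**Lemma A.1.** *There is $\alpha=\alpha(d)\in(0,1)$ with the following property. Let $h$ be holomorphic and bounded by $M$ on the complex ball of centre $v_0\in\mathbb R^d$ and radius $32d\rho$, and real on $\mathbb R^d$. Suppose that $|h|$ has mean at most $m$ on a set filling at least half of $B(v_0,\rho)$. Then $|h(v_0)|\le CM^{1-\alpha}m^\alpha$.*

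*Proof.* We have $|h|\le2m$ on a quarter of $B(v_0,\rho)$. On this ball, $h$ is within $M(32d)^{-j}$ of its Taylor polynomial of degree $j$. Hence $|h(v_0)|\le2m(16d)^j+M2^{-j}$, and it remains to optimise over $j$. ∎

*Proof of Proposition 3.9.*

**Step 1: normalisation.** Apply $z\mapsto(z-x_k)/r_k$ and multiply the measure by $r_k^{-d}$. This gives $\mu_k,E_k,f_k,F_k$, and we keep the names $p_k,\ell_k$ for the rescaled minimisers. Put $R_k=r_0/r_k$, so that $R_k^\sigma\ge\varepsilon_k^{-2}$ for large $k$. By (4), $\mu_k(B_R)\le CR^d$ for all $R$, and
$$|F_k(y,t)-f_k(y)|\le o(\varepsilon_k^2)\,t^{\gamma/2}\qquad(y\in E_k).\tag{13}$$

By (6), the minimisers at radii $2^j$ and $2^{j+1}$ differ on $B_{2^j}$ by at most $C\varepsilon_k2^{j(1+\sigma/2)}$ for $p$, and $C\varepsilon_k^22^{j\sigma}$ for $\ell$. Since $\sigma>1$, summation gives, for $1\le R\le R_k$,
$$\int_{B_R}|w-p_k|^2d\mu_k\le C\varepsilon_k^2R^{d+2+\sigma},\qquad\int_{E_k\cap B_R}|f_k-\ell_k|\,d\mu_k\le C\varepsilon_k^2R^{d+\sigma}.\tag{14}$$
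Also $p_k\to0$, so the first bound holds trivially for $R>R_k$. The second bound at $R=1/\varepsilon_k$, together with (6), gives $|\nabla\ell_k|\le C\varepsilon_k$.

Next apply a rigid motion, tending to the identity, that maps the graph of $p_k$ to the horizontal plane. The new coordinates $(\tilde v,\tilde w)$ satisfy
$$w-p_k(v)=(I+o(1))\tilde w,\qquad v=J_k\tilde v+o(1)\tilde w,$$
where $J_k$ is affine and tends to the identity. Replacing $\ell_k(v)$ by $\ell_k(J_k\tilde v)$ therefore costs $o(\varepsilon_k^2)R^{d+2}$ in (14). On $E_k$, the two horizontal coordinates differ by a uniformly bi-Lipschitz map tending to the identity, which does not affect limits in $L^1_{\rm loc}$ or $L^2_{\rm loc}$. We may thus assume that $p_k=0$.

For fixed $R$, (5) gives $\mu_k(B_R\setminus E_k)\to0$ and $|B_R\setminus A_k|\to0$. Uniformly on $A_k\cap B_R$, the height of $E_k$ tends to $0$ and the density of the projection of $\mu_k|_{E_k}$ tends to $1$.

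**Step 2: crossing the holes.** Put
$$U_k(v,t)=\frac{F_k((v,0),t)-\ell_k(v)}{\varepsilon_k^2},\qquad\Omega(v,t)=e^{(1+|v|^2)/t}.$$
Fix $t_1>0$. We claim that $Z_k=\sup_{v,\,t\le t_1}|U_k|/\Omega$ is bounded in $k$.

Fix $v_0$ and $t\le t_1$, and let $R=(1+|v_0|^2)^{1/2}$. We write $\Pi$ for any bound of the form $C(R/t)^C$, with $C$ independent of $k$, $v_0$ and $t$. Note that $\Pi\le C_\alpha\Omega(v_0,t)^\alpha$.

The trivial estimate $|U_k(v_0,t)|\le\varepsilon_k^{-2}\Pi$ shows that $Z_k<\infty$. It also gives $|U_k(v_0,t)|\le\Pi$ when $R\ge r_1/r_k$, for any fixed $r_1>0$. So assume $R\le r_1/r_k$.

Let $\theta>0$ be a small constant, chosen below, and put $B=B(v_0,\theta R)$. By (5), we can choose $r_1=r_1(\theta)$ so that $A_k$ fills at least half of $B$. For $(v,w)\in E_k$ with $v\in B$, the mean value theorem and (14) give
$$|F_k((v,w),t)-F_k((v,0),t)|\le\Pi\,(|w|^2+\varepsilon_k^2).$$
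With (13) and (14), this shows that the mean of $|U_k(\cdot,t)|$ on $A_k\cap B$ is at most $\Pi$.

Let $\tau=\kappa t$, with $\kappa$ a small constant. The semigroup property gives
$$U_k(\cdot,t)=H_\tau U_k(\cdot,t-\tau)+\varepsilon_k^{-2}\int q_t(\cdot-v')\Big(e^{-|w'|^2/2t}-e^{-|w'|^2/2(t-\tau)}\Big)d\mu_k.$$
Both terms extend to entire functions of $\zeta\in\mathbb C^d$. We estimate them using three facts:

- $|q_\tau(\zeta)|=e^{|\operatorname{Im}\zeta|^2/2\tau}q_\tau(\operatorname{Re}\zeta)$;
- the bracket in the integral lies between $0$ and $t^{-1}|w'|^2e^{-|w'|^2/2t}$;
- $H_\tau\Omega(\cdot,t-\tau)\le C\,\Omega(\cdot,t)^{1/(1-3\kappa)}$.

Choose $\kappa$, and then $\theta$, small in terms of $d$. For $|\zeta-v_0|\le32d\theta R$ we obtain
$$|U_k(\zeta,t)|\le C(Z_k+1)\,\Omega(v_0,t)^{1+\alpha}.$$
Lemma A.1 now gives
$$|U_k(v_0,t)|\le C(Z_k+1)^{1-\alpha}\,\Omega(v_0,t)^{1-\alpha^2}\,\Pi^\alpha\le C(Z_k+1)^{1-\alpha}\,\Omega(v_0,t).$$
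Hence $Z_k\le C(Z_k+1)^{1-\alpha}$, which proves the claim.

**Step 3: weak limits.** Along a subsequence, $u_k\rightharpoonup u$ in $L^2_{\rm loc}$, and the measures $\Lambda_k=\varepsilon_k^{-2}|w|^2\mu_k$ converge vaguely to a measure $\Lambda$. We have
$$\Big(\partial_t-\frac12\Delta\Big)U_k=\frac1{2t^2}\int q_t(v-v')e^{-|w'|^2/2t}\,d\Lambda_k.\tag{15}$$
By Step 2 and interior estimates for the heat equation, we may assume that $U_k\to U$ in $C^\infty_{\rm loc}$. The limit solves (15) with $\Lambda$ in place of $\Lambda_k$.

By the Cauchy–Schwarz inequality, $\varepsilon_k^{-1}\int_{B_R\setminus E_k}|w|\,d\mu_k\to0$. Therefore, locally uniformly in $v$,
$$\varepsilon_k^{-1}\nabla_wF_k((v,0),t)\to t^{-1}H_tu(v).$$
Also $\nabla_w^2F_k((v,w),t)\to-t^{-1}I$ as $k\to\infty$ and $w\to0$. Taylor's formula in $w$ and (13) give, for fixed $t$ and uniformly on $A_k\cap B_R$,
$$\varphi_k=U_k+\frac1tu_k\cdot H_tu-\frac1{2t}|u_k|^2+o(1)(1+|u_k|^2).\tag{16}$$

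Subtracting (16) at two values of $t$ shows that $u_k$ is locally uniformly bounded. Then so is $\varphi_k$. Let $N\ge|u|^2$ and $\varphi$ be weak-$*$ limits of $|u_k|^2$ and $\varphi_k$. We get
$$\varphi=U+\frac1tu\cdot H_tu-\frac N{2t},\qquad\Lambda':=\Lambda-N\,dv\otimes\delta_0\ge0.$$

**Step 4: identification of the limit.** Put
$$V_t=\frac{N-2u\cdot H_tu+H_tN}{2t}.$$
Then
$$2tV_t(v)\ge(N-|u|^2)(v)+\int q_t(v-v')|u(v)-u(v')|^2dv'.\tag{17}$$
The function $\varphi+V_t=U+H_tN/2t$ solves (15) with $\Lambda'$ in place of $\Lambda_k$. Its $L^1$ norms on balls grow polynomially. Duhamel's formula gives, for $0<s<t$,
$$\varphi+V_t=H_{t-s}\varphi+H_{t-s}V_s+\int q_t(\cdot-v')\int_s^te^{-|w'|^2/2s'}\frac{ds'}{2s'^2}\,d\Lambda'.\tag{18}$$

The last two terms are nonnegative, so each stays bounded as $s\to0$. The last one shows that $\Lambda'(\{w=0\})=0$. By (17), $N=|u|^2$. By (17) and the Cauchy–Schwarz inequality, $|\nabla H_su|^2\le2dV_s$, so $u\in H^1_{\rm loc}$.

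Consequently $V_s\to\frac12|\nabla u|^2$ in $L^1_{\rm loc}$. The tails in $H_{t-s}V_s$ are controlled by (18) at time $4t$. Letting $s\to0$ in (18) gives (7), with $\lambda=|w|^{-2}\Lambda'$.

The growth bounds on $u$, $\varphi$ and $\lambda$ come from (14). The bound on $\nabla u$ follows by integrating (7) over $B_R$ with $t=R^2$. Since $N=|u|^2$, the convergence of $u_k$ is strong, and by (16) so is that of $\varphi_k$.

Finally, suppose that $u$ and $\varphi$ are affine. Then $\lambda=0$, so $\Lambda=|u|^2dv\otimes\delta_0$ and $\Lambda_k(B_2\setminus E_k)\to0$. The competitors $p_k+\varepsilon_ku$ and $\ell_k+\varepsilon_k^2\varphi$ then give $\mathcal E(x_k,r_k)=o(\varepsilon_k^2)$. ∎

### A.4 Proofs of Section 3.4

*Proof of Proposition 3.10.* By Gaussian integration by parts, (7) is unchanged when affine functions are added to $u$ or $\varphi$. After a translation, we may assume that (7) holds at $v=0$. All estimates below are for $t\to\infty$.

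Write $m_t=H_tu$. Equation (7) reads
$$2u\cdot m_t-|u|^2=2t\varphi+Y_t,\qquad Y_t=H_t|u|^2-tH_t|\nabla u|^2-2tL_t-2tH_t\varphi.\tag{19}$$
We say that the solution has *growth* $\rho\ge0$ if
$$H_t|u|^2(0)+tH_t|\varphi|(0)+t|\varphi(0)|=O(t^\rho).$$
In that case (7) at $0$ gives the same bound for $tH_t|\nabla u|^2(0)+tL_t(0)$. For $|v|\le\sqrt t$ we have $|\nabla^jq_t(v-v')|\le C_jt^{-j/2}q_{2t}(v')$. Therefore
$$\nabla^jm_t=O(t^{(\rho-j)/2}),\qquad\nabla^jY_t=O(t^{\rho-j/2})\qquad\text{on }B_{\sqrt t}.\tag{20}$$
Initially the growth is $\rho=1+\sigma/2\in(1,2)$.

**Step 1: $\varphi$ is affine.** Test (19) against a function $\psi\in C_c^\infty$ orthogonal to affine functions. By (20),
$$2t\int\psi\varphi=O(t^{\rho/2}+t^{\rho-1})=o(t).$$
So $\varphi$ is affine, and we may assume that $\varphi=0$.

**Step 2: two inequalities.** Let $\xi$ be a standard Gaussian vector. Let $c_j(t)$ be the $L^2$ norm of the $j$-th Hermite component of $u(\sqrt t\,\xi)$, so that $c_j^2=t^j|\nabla^jm_t(0)|^2/j!$. Write $b_t=m_t(0)$. The variance of $u(\sqrt t\,\xi)$ is $\sum_{j\ge1}c_j^2$, and $tH_t|\nabla u|^2(0)=\sum_jjc_j^2$. Since $L_t\ge0$, equation (7) at $0$ gives
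$$\sum_{j\ge2}(j-1)c_j(t)^2\le|b_t-u(0)|^2.\tag{21}$$

Let $\mathcal V\subset\mathbb R^{D-d}$ be the space of the vectors $\int\psi u$, where $\psi\in C_c^\infty$ is orthogonal to all polynomials of degree at most $3$. The component of $u$ orthogonal to $\mathcal V$ is a polynomial of subquadratic growth, hence affine, and we subtract it. Now $u$ and $b_t$ take values in $\mathcal V$.

Fix finitely many such functions $\psi_i$ for which the vectors $\int\psi_iu$ span $\mathcal V$. Test (19) against them, and use (20) for $\nabla m_t$ and $\nabla^4Y_t$. Under growth $\rho<2$ we get
$$|b_t|\le C\max_i\Big|\int\psi_i|u|^2\Big|+Ct^{(\rho-1)/2}.\tag{22}$$

**Step 3: lowering the growth to zero.** Suppose that $b_t=O(t^{\kappa/2})$ for some $\kappa\in[0,1)$. By (21), $\sum_{j\ge2}c_j^2=O(t^\kappa)$. In particular
$$\partial_t\nabla m_t(0)=\tfrac12\nabla\Delta m_t(0)=O(t^{(\kappa-3)/2}).$$
So $\nabla m_t(0)$ converges, at the rate $t^{(\kappa-1)/2}$. After subtracting from $u$ the limiting linear map, which takes values in $\mathcal V$, the growth is $\kappa$.

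By (22), this argument applies with $\kappa=\rho-1$. With the new growth, (22) gives $b_t=O(1)$. So it applies again with $\kappa=0$.

With growth $0$, (20) shows that $m_t$ and $Y_t$ converge locally uniformly to constants along a subsequence. Subtract the limit of $m_t$ from $u$. Then (19) shows that $|u|^2$ equals a constant $c$, almost everywhere and at $0$. Hence (22) improves to $b_t=O(t^{-1/2})$.

**Step 4: $c=0$.** We first show that $c_1(t)\to0$. Otherwise, by (20), $\sqrt t\,m_t$ converges locally uniformly along a subsequence to an affine map $a(v)=a_0+a_1v$, with $a_1\ne0$. By (19), $2u\cdot\sqrt t\,m_t=\sqrt t\,(Y_t+c)$, and the right side has Hessian $O(t^{-1/2})$. So $u\cdot a$ is affine, and $H_t(u\cdot a)(0)$ does not depend on $t$. But
$$H_t(u\cdot a)(0)=b_t\cdot a_0+t\,\nabla m_t(0):a_1\sim\sqrt t\,|a_1|^2$$
along the subsequence, a contradiction.

It follows that $\sum_{j\ge2}c_j^2=c-c_0^2-c_1^2\to c$. The right side of (21) also tends to $c$, so $\sum_{j\ge3}c_j^2\to0$. Along a subsequence, $u(\sqrt t\,\xi)$ therefore converges in $L^2$ to a polynomial in $\xi$ with mean zero and constant modulus $\sqrt c$. A bounded polynomial is constant, so $c=0$. Thus the original $u$ was affine. ∎

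### A.5 Proofs of Section 3.5

*Proof of Proposition 3.11.* Let $m_s=H_su$. Differentiating $H_{t-s}|m_s|^2$ and $H_{t-s}|\nabla m_s|^2$ in $s$ gives
$$tH_t|\nabla u|^2-\big(H_t|u|^2-|m_t|^2\big)=\int_0^t(t-s)H_{t-s}|\nabla^2m_s|^2ds\ge\frac t2\int_0^tH_{t-s}|\nabla^2m_s|^2ds.$$
The inequality holds because $H_{t-s}|\nabla^2m_s|^2$ is nonincreasing in $s$, by Jensen's inequality. Also $|m_t-u|^2\le\frac t4\int_0^t|\Delta m_s|^2ds$. Inserting both bounds in (7) and dropping $L_t\ge0$, we obtain
$$\frac{\varphi-H_t\varphi}t\ge\frac1t\int_0^t\Big(\frac14H_{t-s}|\nabla^2m_s|^2-\frac18|\Delta m_s|^2\Big)ds.\tag{23}$$

Integrate (23) against $\psi=q_1(\cdot-v_0)$. For small $t$ we have $H_{t-s}\psi\ge\frac34\psi$, and all terms are finite by the first display. We get
$$\frac1t\int_0^t\!\!\int\psi\Big(\frac1{16}|\nabla^2m_s|^2-\frac18\mathcal R(m_s)\Big)\le C.$$
By (8), $\int\psi\,\mathcal R(m_s)$ is bounded as $s\to0$. So $u\in H^2_{\rm loc}$, with local bounds that depend only on $C_0$.

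Now test (23) against a nonnegative $\psi\in C_c^\infty$ and let $t\to0$. This gives
$$-\tfrac12\Delta\varphi\ge\tfrac14|\nabla^2u|^2-\tfrac18|\Delta u|^2,$$
which is (9). A nonnegative distribution is a measure, and testing against cutoffs bounds the local mass of $\Theta$. Moreover $|\Delta\varphi|\le C\Theta$. The compactness follows from Rellich's theorem, since functions that are bounded in $L^1_{\rm loc}$ and whose Laplacians have locally bounded mass form a precompact set in $W^{1,1}_{\rm loc}$. ∎

*Proof of Proposition 3.7 for $\gamma=2$.* Suppose that $\mathcal E(x,r)/r^2$ is unbounded at every point of a uniform set $E_0$ of positive measure. Let $x_0$ be a Lebesgue density point of $E_0$ in $\Gamma$, and normalise as in Section 3.3, with $r_0$ dyadic. Lemma 3.6 allows this change of coordinates.

Choose a concave increasing function $\omega$, with $\omega(0+)=0$ and $\omega(r)\ge r$, such that
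$$\mathcal E(x,r)\le\omega(r)\ \text{ on }E_0,\qquad|\nabla g|^2\le\omega(r)\ \text{ and }\ |f-1|\le\omega(r)\ \text{ on }B_{2r}.$$
We let $\varrho\to0$ and put $N=\omega(\varrho)^{1/2}/\varrho^2$. Then $N\to\infty$ and $N\varrho^2\to0$. All symbols $o(\cdot)$ below refer to this limit and are uniform in the other variables.

**Step 1: stopping scales.** For $x\in E_0$, let $s(x)$ be the largest dyadic $r\le r_0$ such that $\mathcal E(x,r)\ge2^{-d-4}Nr^2$. Since $\omega(r)\le\omega(\varrho)\max(1,r/\varrho)$, we have $s(x)=o(\varrho)$. Moreover,
$$\mathcal E(x,s(x))\ge2^{-d-4}Ns(x)^2,\qquad\mathcal E(x,r)\le Nr^2\quad(s(x)\le r\le r_0).\tag{24}$$

Choose a compact set $E_1\subset E_0$ on which $\inf s>0$, with $\pi E_1\subset B_\varrho$ and $|\pi E_1|=(1-o(1))|B_\varrho|$. The function
$$\delta(v)=\inf_{x\in E_1}\big(s(x)+|v-\pi x|\big)$$
is positive and $1$-Lipschitz, and it is $o(\varrho)$ on $B_\varrho$.

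Cover $B_\varrho$ by balls $B^i=B(v_i,\delta_i)$, where $v_i\in B_\varrho$ and $\delta_i=\delta(v_i)/10$, such that the balls $\frac15B^i$ are disjoint. The balls $2B^i$ have bounded overlap, and two of them that meet have radii within a factor $3/2$. Take a partition of unity $(\psi_i)$ on $B_\varrho$, with $\psi_i\ge0$ supported in $2B^i$ and $|\nabla^j\psi_i|\le C\delta_i^{-j}$.

**Step 2: gluing the blow-ups.** Put $r_i=20\delta_i$, and pick $x_i\in E_1$ with $s(x_i)+|v_i-\pi x_i|\le r_i$. By (24), Proposition 3.9 applies with $\sigma=2$ to the triple $(x_i,r_i,\sqrt Nr_i)$, for any choice of $i=i(\varrho)$.

Write $\bar u=g/\sqrt N$ and $\bar\varphi=(f-1)/N$, and let $p_i,\ell_i$ attain $\mathcal E(x_i,r_i)$. We obtain pairs $(u^i,\varphi^i)\in\mathcal S$ such that the functions
$$u_i=\frac{p_i}{\sqrt N}+r_i^2u^i\Big(\frac{\cdot-\pi x_i}{r_i}\Big),\qquad\varphi_i=\frac{\ell_i-1}N+r_i^2\varphi^i\Big(\frac{\cdot-\pi x_i}{r_i}\Big)$$
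satisfy
$$\int_{A\cap10B^i}\big(\delta_i^{-4}|\bar u-u_i|^2+\delta_i^{-2}|\bar\varphi-\varphi_i|\big)=o(\delta_i^d).\tag{25}$$
Each pair $(u_i,\varphi_i)$ satisfies (9), and we denote the corresponding measure by $\Theta_i$.

Suppose that $2B^i$ meets $2B^j$. By (25), the differences $u_i-u_j$ and $\varphi_i-\varphi_j$ are small on $A\cap2B^i$. By (5), this set fills all but a fraction $o(1)$ of $2B^i$. After rescaling to the unit ball, these differences range over a precompact subset of $H^1\times W^{1,1}$: this holds modulo affine functions by Proposition 3.11, and the affine parts are bounded by (25). Every limit point is therefore zero, which means that
$$\int_{2B^i}\Big(\frac{|u_i-u_j|^2}{\delta_i^4}+\frac{|\nabla(u_i-u_j)|^2}{\delta_i^2}+\frac{|\varphi_i-\varphi_j|}{\delta_i^2}+\frac{|\nabla(\varphi_i-\varphi_j)|}{\delta_i}\Big)=o(\delta_i^d).\tag{26}$$

Define $\hat u=\sum_i\psi_iu_i$ and $\hat\varphi=\sum_i\psi_i\varphi_i$. When $2B^i\subset B_\varrho$, (26) also holds with $(\hat u,\hat\varphi)$ in place of $(u_j,\varphi_j)$.

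**Step 3: integration by parts.** By (6), $|\nabla p_i|^2+|\ell_i-1|\le C\omega(\varrho)$ on $2B^i$. Since $\omega(\varrho)/N=o(\varrho^2)$ and $\delta_i=o(\varrho)$, we have
$$\int_{B_{3\varrho/4}}\big(|\nabla\hat u|^2+|\hat\varphi|\big)=o(\varrho^{d+2}).\tag{27}$$

Let $\Psi\ge0$ be a cutoff at scale $\varrho$, equal to $1$ on $B_{\varrho/2}$ and supported in $B_{3\varrho/4}$. In $\int\Psi\psi_i\,d\Theta_i$, we may replace $(u_i,\varphi_i)$ by $(\hat u,\hat\varphi)$ at a cost $o(\delta_i^d)$. To see this, subtract $p_i/\sqrt N$ from both $u_i$ and $\hat u$, which does not change $\mathcal R$. Then move two derivatives onto $\Psi\psi_i$ by (8), and use (26). Summing over $i$, and using (8) again with (27), gives
$$\sum_i\int\Psi\psi_i\,d\Theta_i=\int\Psi\big(\mathcal R(\hat u)-4\Delta\hat\varphi\big)+o(\varrho^d)=o(\varrho^d).$$

By (9), $|\nabla^2u_i|^2+|\Delta\varphi_i|\le C\Theta_i$. In $\nabla^2\hat u$ and $\Delta\hat\varphi$, the terms containing derivatives of the $\psi_i$ are controlled by (26), because $\sum_i\psi_i=1$. Hence
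$$\int_{B_{\varrho/2}}|\nabla^2\hat u|^2+|\Delta\hat\varphi|(B_{\varrho/2})=o(\varrho^d).\tag{28}$$
By (25), the error function
$$e=\mathbf 1_A\big(\delta^{-4}|\bar u-\hat u|^2+\delta^{-2}|\bar\varphi-\hat\varphi|\big)$$
also has integral $o(\varrho^d)$ on $B_{\varrho/2}$.

**Step 4: the contradiction.** We claim that for all $a\in B_{\varrho/8}$ outside a set of measure $o(\varrho^d)$, and uniformly in $r\le\varrho/8$,
$$\int_{B(a,r)}\big(|\nabla^2\hat u|^2+e\big)=o(r^d),\qquad\inf_{\ell\text{ affine}}\int_{B(a,r)}|\hat\varphi-\ell|=o(r^{d+2}).\tag{29}$$

The first estimate is the weak type inequality for the Hardy–Littlewood maximal operator $\mathcal M$.

For the second we argue as in Calderón and Zygmund (1961). Rescale to $\varrho=1$. Write $\hat\varphi$ as the Newtonian potential of $\nu=\Delta\hat\varphi|_{B_{1/2}}$ plus a harmonic function. By (27) and (28), the harmonic function has Hessian $o(1)$ on $B_{1/4}$. Now split $\nu$ into two parts.

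- The potential of $\nu|_{B(a,2r)}$ is within $Cr^{d+2}\mathcal M\nu(a)$ of a constant in $L^1(B(a,r))$, by Poincaré's inequality.
- The potential of the rest of $\nu$ has Hessian at most $T^*\nu(a)+C\mathcal M\nu(a)$ on $B(a,r)$. Here $T^*$ is the maximal truncated singular integral whose kernel is the Hessian of the Newtonian kernel.

Both $\mathcal M$ and $T^*$ are of weak type $(1,1)$ (Stein, 1970, Chapters I and II), and by mollification this extends to finite measures. So (28) proves the claim.

Since $\pi E_1$ fills all but a fraction $o(1)$ of $B_\varrho$, there is $x\in E_1$ such that (29) holds at $a=\pi x$. Put $s=s(x)$ and fix $R\ge1$. On $B(a,Rs)$ we have $\delta\le(R+1)s$. By (29) and Poincaré's inequality, there are affine maps $p,\ell$ such that
$$\int_{A\cap B(a,Rs)}\big(s^{-4}|\bar u-p|^2+s^{-2}|\bar\varphi-\ell|\big)=o(s^d).$$

Apply Proposition 3.9 to the triple $(x,s,\sqrt Ns)$. The last estimate shows that the limits $u$ and $\varphi$ are affine on every ball $B_R$, and hence on $\mathbb R^d$. Therefore $\mathcal E(x,s)=o(Ns^2)$ along a subsequence. This contradicts (24). ∎
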